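\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ct}{^\complement}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Gq}{\widetilde{G}_\Psi}
\DeclareMathOperator{\cl}{cl}

\title{\scshape $\Psi$-matroids of arbitrary graphs\\ and finitary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every graph and every Borel set $\Psi$ of its ends, dominated or not, the bonds with no end of $\Psi$ in their closure are the cocircuits of a tame matroid whose circuits are topological cycles. More generally, we obtain a tame matroid in this way from every finitary matroid, representable or not, and every Borel set of its ends.
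\end{abstract}

\section{Introduction}

Ends of graphs are a rich source of matroids that are neither finitary nor cofinitary: one picks a set $\Psi$ of ends and allows cycles to pass through precisely these. This is known to give a matroid under various restrictions on the graph or on the ends in $\Psi$. We show that for Borel sets $\Psi$ no such restriction is needed, and that the graph may even be replaced by an arbitrary finitary matroid.

\vspace{0.3 cm}

Let $|G|_\Psi$ be the space formed by a graph $G$ and the ends in $\Psi$. An edge set is \emph{$\Psi$-bounded} if no end of $\Psi$ lies in its closure. A \emph{topological cycle} is a subspace homeomorphic to $S^1$. If $G$ is locally finite and $\Psi$ consists of all ends, then the edge sets of the topological cycles are the circuits of a matroid by a theorem of Bruhn and Diestel \cite{BD}. In response to a question of Diestel and Pott, Bowler and Carmesin \cite{BC:det} showed that this remains true for all Borel sets $\Psi$, but not for all sets $\Psi$. For arbitrary graphs, Carmesin proved the following.

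\begin{thm}[Carmesin \cite{C:top}]\label{thm:old}
If $\Psi$ is a Borel set of undominated ends of a graph $G$, then the edge sets of the topological cycles in $|G|_\Psi$ and the $\Psi$-bounded bonds are the circuits and cocircuits of a matroid.
\end{thm}

Once $\Psi$ contains a dominated end, the topological cycles of $|G|_\Psi$ can violate circuit elimination. This happens for the ladder with an extra vertex joined to all vertices of one side \cite{C:top}. The appropriate space is then the quotient $\Gq$ of $|G|_\Psi$ introduced in \cite{BC:det}, in which vertices or ends are identified if no $\Psi$-bounded cut separates them. If all ends in $\Psi$ are undominated, nothing is identified. The space $\Gq$ is treated in \cite{BC:det} for countable graphs. In \cite{C:top} it is treated for graphs with a normal spanning tree, provided that a copy of $\Psi$ in an auxiliary graph is Borel. That paper also deals with the identification space ITOP, in which all ends are used. We remove the hypotheses on both the graph and the ends.

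\begin{thm}\label{thm:graphs}
Let $G$ be any graph and $\Psi$ any Borel set of its ends. Then the edge sets of the topological cycles in $\Gq$ and the $\Psi$-bounded bonds are the circuits and cocircuits of a tame matroid.
\end{thm}

We deduce this from a theorem that does not mention graphs. Let $M$ be a finitary matroid. The subsets of its ground set of finite connectivity form a Boolean algebra. A \emph{tangle} of $M$ is an ultrafilter of this algebra that contains no finite set, and the tangles carry the Stone topology.\footnote{These are the analogues of the $\aleph_0$-tangles of a graph \cite{D:tangles}; see \cite{MB} for a description of the latter as ultrafilters.} An \emph{end} of $M$ is a tangle that contains a component of $M/Z$ for every finite set $Z$. A tangle is \emph{in the closure} of a set $D$ if all its members meet $D$. Given a set $\Psi$ of tangles, $D$ is \emph{$\Psi$-bounded} if no member of $\Psi$ is in its closure. Our main result applies in particular to every Borel set of ends and to every Borel set of tangles.

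\begin{thm}\label{thm:main}
Let $M$ be a finitary matroid, and let $\Psi$ be a set of tangles of $M$ whose ends form a Borel subset of the space of ends. Then the $\Psi$-bounded cocircuits of $M$ are the cocircuits of a tame matroid $M_\Psi$. Every circuit of $M_\Psi$ is countable and has only tangles from $\Psi$ in its closure.
\end{thm}

The matroids $M_\Psi$ interpolate between $M$ itself, for $\Psi=\emptyset$, and the cofinitary matroid given by the finite cocircuits of $M$. For sets $\Psi$ that need not be Borel, we show that $M_\Psi$ exists if and only if certain games are determined (Theorem~\ref{thm:exact}). For locally finite graphs such an equivalence was proved in \cite{BC:det}.

The proof of Theorem~\ref{thm:old} uses a tree-decomposition displaying the undominated ends \cite{C:td} and the trees of matroids of \cite{BC:det,BC:tom}. The latter require representations over a common field as soon as matroids are glued along more than one element. We keep the idea of Bowler and Carmesin to let two players build a circuit or a cocircuit along a tree, and to appeal to Borel determinacy. The main difficulty is to turn a winning strategy into a cocircuit without linear algebra, which we do by a fixed point argument (Lemma~\ref{lem:colin}). Dominated ends are dealt with by passing to a finitary quotient of $M$ in which they are no longer dominated.

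Section~\ref{sec:prelim} collects the tools we need. In Section~\ref{sec:trees} we construct matroids from trees of separations, and in Section~\ref{sec:ends} we find suitable trees in all connected finitary matroids. These results are combined in Section~\ref{sec:proof} to prove Theorem~\ref{thm:main}. We return to graphs in Section~\ref{sec:graphs}.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{D:book} for graphs and \cite{axioms,Oxley} for matroids. We write $X\ct$ for the complement of $X$, and $X+e$ and $X-e$ for $X\cup\{e\}$ and $X\sm\{e\}$.

In our games two players move alternately, choosing from sets of any cardinality, and a player who cannot move loses. The infinite plays are topologised as a subspace of a product of discrete spaces. A game is \emph{determined} if one of the players has a winning strategy.

\begin{thm}[Martin \cite{Martin}; see {\cite[Theorem 20.5]{Kechris}}]\label{thm:martin}
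If the set of infinite plays won by the first player is Borel, then the game is determined.
\end{thm}

The next lemma is a form of the envelope theorem of Kurkofka and Pitz \cite[Theorem 3.2]{KP}. We include their argument, as we need the conclusion in this form.

\begin{lem}\label{lem:envelope}
Every vertex set $W$ of a graph $H$ has a superset $W^*$ with the following properties.
\begin{enumerate}
\item If $S$ is finite and $K$ is a component of $H-S$ avoiding $W$, then $K\cap W^*$ is finite.
\item Every component of $H-W^*$ has finite neighbourhood.
\end{enumerate}
\end{lem}

\begin{proof}
Call a vertex $v$ \emph{attached} if for every finite $S$ avoiding $v$ the component of $H-S$ containing $v$ meets $W$. Call a ray \emph{attached} if for every finite $S$ the component of $H-S$ containing a tail of it meets $W$. Let $\Rcal$ be a maximal set of disjoint attached rays, and let $W^*$ consist of the attached vertices and the vertices on rays of $\Rcal$.

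A component $K$ as in 1 contains no attached vertex and no tail of an attached ray. So each ray of $\Rcal$ that meets $K$ does so finitely and also meets $S$. This proves 1.

Suppose that a component $L$ of $H-W^*$ has infinitely many neighbours. Apply the Star-Comb Lemma \cite[Lemma 8.2.2]{D:book} to $L$ with each neighbour added as a leaf. We get a subdivided infinite star with centre in $L$, or a comb with spine in $L$, whose leaves or teeth lie in $W^*$. By 1 the centre or spine is attached, contrary to the choice of $W^*$ and $\Rcal$.
\end{proof}

\subsection{Infinite matroids}

We use the closure axioms of \cite{axioms}. Let $c$ be an extensive, monotone and idempotent operator on the subsets of a set $E$ that has the \emph{exchange property}: if $y\in c(P+x)\sm c(P)$, then $x\in c(P+y)$. A set $I$ is \emph{independent} if $x\notin c(I-x)$ for all $x\in I$. Then $c$ is the closure operator of a matroid if and only if the following holds.
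\begin{itemize}
\item[(IM)] Every independent subset of a set $Z$ extends to a maximal independent subset of $Z$.
\end{itemize}
In any matroid, $e$ is outside the closure of $P$ if and only if some cocircuit contains $e$ and avoids $P$. A set is a union of circuits if and only if it meets no cocircuit in exactly one element. For any two elements $e,f$ of a circuit, some cocircuit meets that circuit in $\{e,f\}$; see \cite[Section 2]{BC:det}. A matroid is \emph{finitary} if its circuits are finite, and \emph{tame} if all intersections of circuits with cocircuits are finite.

From now on, $M$ is a finitary matroid with ground set $E$, closure operator $\cl$ and rank function $r$. Let $\Ucal$ be a nonempty set of subsets of $E$ closed under supersets and finite intersections. We put
\[
\cl_\Ucal(P)=\bigcap_{U\in\Ucal}\cl(P\cup U),
\]
and we let $\Dcal_\Ucal$ be the set of cocircuits $D$ of $M$ with $D\ct\in\Ucal$.

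\begin{lem}\label{lem:filter}
The operator $\cl_\Ucal$ is extensive, monotone and idempotent, and has the exchange property. A matroid on $E$ has closure operator $\cl_\Ucal$ if and only if its set of cocircuits is $\Dcal_\Ucal$.
\end{lem}

\begin{proof}
We have $e\notin\cl_\Ucal(P)$ if and only if some $D\in\Dcal_\Ucal$ contains $e$ and avoids $P$. This gives the first three properties and the `if'-implication. The sets $D\ct$ with $D\in\Dcal_\Ucal$ are pairwise incomparable, so they are the maximal proper $\cl_\Ucal$-closed sets. This gives the `only if'-implication. Finally, let $y\in\cl_\Ucal(P+x)\sm\cl_\Ucal(P)$. For all sufficiently small $U\in\Ucal$ we have $y\in\cl(P\cup U+x)\sm\cl(P\cup U)$, and hence $x\in\cl(P\cup U+y)$.
\end{proof}

\subsection{Separations of finite order}

It is convenient to keep contracted elements as loops, so that $M/A$ has ground set $E$. The rank of a finite set $F$ in $M/A$ is denoted by $r(F|A)$. For $A,B\se E$ let
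\[
\sqcap(A,B)=\sup\,\bigl(r(F)+r(F')-r(F\cup F')\bigr)=\sup\,\bigl(r(F')-r(F'|A)\bigr),
\]
where $F$ and $F'$ range over the finite subsets of $A$ and $B$. Both expressions are monotone in these finite sets. We call $A$ and $B$ \emph{skew} if $\sqcap(A,B)=0$. If $A$ and $B$ are disjoint and some circuit in $A\cup B$ meets both, then they are not skew.

A \emph{separation} is a subset $X$ of $E$. Its \emph{order}, or connectivity, is $\lambda_M(X)=\sqcap(X,X\ct)$; compare \cite{BW}. The standard inequalities for finite matroids carry over by taking suprema: $\lambda_M$ is submodular, and
\begin{equation}\label{eq:order}
\lambda_{M/A}(X)\le\lambda_M(X)\le\lambda_{M/A}(X)+|A|.
\end{equation}
In particular, the separations of finite order form a Boolean algebra containing the finite sets.

We compare subsets of $X$ by their effect on $X\ct$. For $A,B\se X$ we write $A\le_X B$ if
\[
\cl(A\cup R)\sm X\se\cl(B\cup R)\quad\text{for all }R\se X\ct.
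\]
This is a preorder extending inclusion, and $A\le_X B$ implies $A\le_{X'}B$ for all $X'\supseteq X$. As $M$ is finitary, it suffices to consider finite sets $R$.

\begin{lem}\label{lem:height}
Let $X$ have finite order.
\begin{enumerate}
\item If $A\le_X B$, then $r(F|A)\ge r(F|B)$ for all finite $F\se X\ct$, and $\sqcap(A,X\ct)\le\sqcap(B,X\ct)$. If equality holds in the latter, then $B\le_X A$.
\item Every nonempty family of subsets of $X$ that is directed upwards (downwards) by $\le_X$ has a greatest (least) member.
\item Every $A\se X$ has a finite subset $A'$ with $A\le_X A'$.
\end{enumerate}
\end{lem}

\begin{proof}
For finite $F\se X\ct$ let $d(F)=r(F|A)-r(F|B)$. The relation $A\le_X B$ says precisely that $d$ never decreases when an element is added to $F$. Moreover $d(\emptyset)=0$, and $d(F)=\sqcap(B,X\ct)-\sqcap(A,X\ct)$ for all sufficiently large $F$. If this number is $0$, then $d$ vanishes identically and so $B\le_X A$. This proves 1.

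For 2, take a member $A$ maximising (minimising) the integer $\sqcap(A,X\ct)$, which lies between $0$ and $\lambda_M(X)$. For 3, take a greatest finite subset of $A$ and use that $M$ is finitary.
\end{proof}

\begin{lem}\label{lem:replace}
Let $Y$ be the disjoint union of sets $Y_i$, and let $A_i\le_{Y_i}B_i$ for all $i$. Then $\bigcup_i A_i\le_Y\bigcup_i B_i$.
\end{lem}

\begin{proof}
Let $R\se Y\ct$ and $e\in\cl(R\cup\bigcup_i A_i)\sm Y$. Only finitely many $A_i$ are needed to span $e$, and we can replace these by the $B_i$ one at a time.
\end{proof}

\section{Trees of separations}\label{sec:trees}

\begin{dfn}
A \emph{tree of separations} of $M$ is a sequence $\Tcal=(\Tcal_n\mid n\ge1)$ such that
\begin{itemize}
\item each $\Tcal_n$ is a set of disjoint nonempty separations of finite order;
\item each member of $\Tcal_{n+1}$ is included in a member of $\Tcal_n$, of which it is a \emph{child};
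\item the sets $E_n=E\sm\bigcup\Tcal_n$ have union $E$.
\end{itemize}
The members of $\Tcal_n$ are the \emph{nodes} of \emph{level} $n$. Nodes of different levels count as different even if they are equal as sets. A \emph{branch} is a sequence $X_1\supseteq X_2\supseteq\dots$ with $X_n\in\Tcal_n$. The branches form a subspace of the product of the discrete spaces $\Tcal_n$.
\end{dfn}

Throughout this section we fix such a tree and a set $\Phi$ of branches. A set $U\se E$ is a \emph{cover} if every branch in $\Phi$ has a node included in $U$. The set $\Ucal$ of covers is closed under supersets and finite intersections. It contains all cofinite sets, because the nodes of a branch have empty intersection. We write $\cl_\Phi$ for $\cl_\Ucal$. A set $C$ is \emph{confined} if $C\sm U$ is finite for every cover $U$. Subsets and finite unions of confined sets are confined.

For $P\se E$ and $e\in\cl(E-e)\sm\cl(P)$ we define a game $\Gamma(P,e)$. As in \cite{BC:det}, its players are called Sarah and Colin. Let $m$ be least with $e\in E_m$. We discard the levels below $m$ and add a \emph{root} $E-e$, whose children are the nodes of level $m$. In the game, the preorders $\le_X$ are those of $M/P$.

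A \emph{position} is a pair $(X,A)$ consisting of a node $X$ and a \emph{claim} $A\se X$ with $A\not\le_X\emptyset$. The initial position is $(E-e,E-e)$. Note that for $A\se E-e$,
\begin{equation}\label{eq:root}
E-e\le_{E-e}A\quad\text{if and only if}\quad e\in\cl(P\cup A).
\end{equation}
At a position $(X,A)$, Sarah picks a finite subset $A'$ of the union of the children of $X$ such that $A\le_X A'$. Colin then picks a child $Y$ with $A'\cap Y\not\le_Y\emptyset$, which exists by Lemma~\ref{lem:replace}. The new position is $(Y,A'\cap Y)$. An infinite play defines a branch, and Sarah wins it if this branch is in $\Phi$.

The aim of this section is the following theorem.

\begin{thm}\label{thm:tree}
If all the games $\Gamma(P,e)$ are determined, in particular if $\Phi$ is Borel, then $\cl_\Phi$ is the closure operator of a matroid whose circuits are confined.

Conversely, if $\cl_\Phi$ is the closure operator of a matroid and every finite set is skew to some cover, then all these games are determined.
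\end{thm}

We begin with two lemmas about confined sets and covers.

\begin{lem}\label{lem:confined}
Let $C$ be confined. For each $n$, the set $C\cap E_n$ is finite and $C$ meets only finitely many nodes of level $n$. Every branch all of whose nodes meet $C$ is in $\Phi$.
\end{lem}

\begin{proof}
The first assertion holds since $E_n\ct$ is a cover. For the second, pick one element of $C$ from each node of level $n$ that meets $C$. The complement of the set of these elements is a cover, so there are only finitely many of them. For the third, pick one element of $C$ from each node of the branch. We get an infinite set, and every other branch has a node avoiding it. Its complement is not a cover, so the given branch is in $\Phi$.
\end{proof}

\begin{lem}\label{lem:cover}
Let $Y$ be a disjoint union of nodes $Y_i$ such that every branch in $\Phi$ passes through some $Y_i$.
\begin{enumerate}
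\item If each $U_i$ is a cover, then so is $\bigcup_i(U_i\cap Y_i)$.
\item For every $A\se Y$ there is a cover $U\se Y$ such that $\cl_\Phi(A\cup R)\sm Y=\cl(A\cup R\cup U)\sm Y$ for all $R\se Y\ct$.
\end{enumerate}
\end{lem}

\begin{proof}
The first part is immediate. For the second, use Lemma~\ref{lem:height} to choose covers $U_i$ for which $(A\cup U_i)\cap Y_i$ is $\le_{Y_i}$-least, and let $U=\bigcup_i(U_i\cap Y_i)$. By Lemma~\ref{lem:replace}, $A\cup U\le_Y(A\cup U')\cap Y$ for every cover $U'$, which is what we need.
\end{proof}

\subsection{Winning strategies}

In this subsection we fix a game $\Gamma(P,e)$. Preorders are taken in $M/P$ unless we say otherwise.

\begin{lem}\label{lem:sarah}
If Sarah has a winning strategy, then $e\in\cl_\Phi(C)$ for some confined $C\se P$. The converse holds if every finite set is skew to some cover.
\end{lem}

\begin{proof}
Fix a winning strategy for Sarah. Each node is reached by at most one finite play according to it. As her moves are finite sets, only finitely many nodes of each level $n\ge m$ are reached. Let $W_n$ be their union. By Lemma~\ref{lem:replace}, the claim at a reached node $X$ is $\le_X$ the union of the claims at its reached children. By the same lemma, (\ref{eq:root}) and induction, $P$ together with the claims of level $n$ spans $e$ in $M$. So $e\in\cl(P\cup W_n)$. Furthermore, every cover $U$ includes some $W_n$. Otherwise K\"onig's Infinity Lemma would give an infinite play according to the strategy with no node included in $U$, although its branch is in $\Phi$.

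Let $W_{m-1}=E-e$. The sets $R_n=W_{n-1}\sm W_n$ are disjoint and have finite order. Pick finite sets $C_n\se P\cap R_n$ such that $P\cap R_n\le_{R_n}C_n$ in $M$, and let $C=\bigcup_n C_n$. For each $n$ the set $C\sm W_n$ is finite, and Lemma~\ref{lem:replace} applied to $R_m,\dots,R_n$ gives $e\in\cl(C\cup W_n)$. Hence $C$ is confined and $e\in\cl_\Phi(C)$.

For the converse, let $C$ be given. For $n\ge m$ let $W_n$ now be the union of the finitely many nodes of level $n$ that meet $C$. The set $F=C\sm W_n$ is finite. Pick a finite $F'\se W_n$ with $W_n\le_{W_n}F'$ in $M$, and a cover $U$ skew to $F\cup F'+e$. From $e\in\cl(C\cup U)$ we get $e\in\cl(F\cup F'\cup U)$, and by skewness $e\in\cl(F\cup F')$. Thus $e\in\cl(P\cup W_n)$.

For a node $X$, let $L_X$ be $\le_X$-least among the sets $W_n\cap X$ with $n$ greater than the level of $X$. Only finitely many children $Y$ of $X$ meet $C$, and for the others $W_n\cap Y$ and $L_Y$ are empty. So for large $n$,
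\[
L_X\le_X W_n\cap X\le_X\bigcup_Y L_Y.
\]
At $X$, Sarah plays a finite $A'\se\bigcup_Y L_Y$ with $\bigcup_Y L_Y\le_X A'$. Then every position $(X,A)$ satisfies $A\le_X L_X$; for the initial one this is (\ref{eq:root}). Hence her moves are legal. All nodes picked by Colin meet $C$, so she wins by Lemma~\ref{lem:confined}.
\end{proof}

\begin{lem}\label{lem:colin}
Colin has a winning strategy if and only if $e\notin\cl_\Phi(P)$.
\end{lem}

\begin{proof}
Suppose first that $e\notin\cl(P\cup U)$ for some cover $U$. By (\ref{eq:root}) and Lemma~\ref{lem:replace}, Colin can ensure that every position $(X,A)$ satisfies $A\not\le_X U\cap X$. Then no node of the play is included in $U$, so he wins.

Now let $\sigma$ be a winning strategy for Colin. A \emph{thread} at a node $X$ is a finite play $\theta$ according to $\sigma$ that ends in a position $(X,a(\theta))$. The empty play is the only thread at the root. Other nodes may carry infinitely many threads, so a branch with threads at all its nodes need not come from an infinite play. Our task is to select finitely many threads at each node in such a way that $P$ and the nodes with no selected thread do not span $e$.

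A \emph{bound} is a function $t$ that assigns to every node $X$ and every finite set $\Sigma$ of threads at $X$ a set $t(X,\Sigma)\se X$ such that
\begin{itemize}
\item[(B1)] $t(X,\emptyset)=X$;
\item[(B2)] $t(X,\Sigma')\le_X t(X,\Sigma)$ whenever $\Sigma\se\Sigma'$;
\item[(B3)] $a(\theta)\not\le_X t(X,\Sigma)$ whenever $\theta\in\Sigma$.
\end{itemize}
We write $s\le t$ if $s(X,\Sigma)\le_X t(X,\Sigma)$ for all $X$ and $\Sigma$.

Given a bound $t$, we define a function $t'$ as follows. Let $t'(X,\emptyset)=X$. For nonempty $\Sigma$ and a child $Y$ of $X$, consider the finite sets of threads at $Y$ each of which extends a member of $\Sigma$. By (B2) and Lemma~\ref{lem:height}, we can choose such a set $\Sigma[Y]$ for which $t(Y,\Sigma[Y])$ is $\le_Y$-least. We put
\[
t'(X,\Sigma)=\bigcup_Y t(Y,\Sigma[Y]),
\]
where $Y$ ranges over the children of $X$. We need two sublemmas.

\begin{sublem}\label{sub:derived}
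If $t$ is a bound, then so is $t'$. If $s\le t$ are bounds, then $s'\le t'$.
\end{sublem}

\begin{sublem}\label{sub:fixed}
There is a bound $t$ with $t'\le t$.
\end{sublem}

\begin{proof}[Proof of Sublemma~\ref{sub:derived}]
The least value chosen at $Y$ can only decrease if we enlarge $\Sigma$ or replace $t$ by $s$. So (B2) for $t'$ and the second assertion follow from Lemma~\ref{lem:replace}.

Suppose that (B3) fails for $t'$, so that $a(\theta)\le_X t'(X,\Sigma)$ for some $\theta\in\Sigma$. By Lemma~\ref{lem:height}, some finite $A'\se t'(X,\Sigma)$ is a legal move for Sarah after $\theta$. The strategy $\sigma$ answers it with a child $Y$, which gives a thread $\eta$ at $Y$ extending $\theta$. By the choice of $\Sigma[Y]$,
\[
a(\eta)=A'\cap Y\se t(Y,\Sigma[Y])\le_Y t(Y,\Sigma[Y]+\eta).
\]
This contradicts (B3) for $t$.
\end{proof}

\begin{proof}[Proof of Sublemma~\ref{sub:fixed}]
Consider the bounds $t$ with $t\le t'$. One of them is given by $t(X,\Sigma)=\emptyset$ for all nonempty $\Sigma$. Given a nonempty chain of them, let $u(X,\Sigma)$ be a greatest among the values of its members at $(X,\Sigma)$, which exists by Lemma~\ref{lem:height}. Since each value of $u$ is attained by a member of the chain, $u$ is a bound. For every $t$ in the chain we have $t\le t'\le u'$, and so $u\le u'$.

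By Zorn's Lemma there is a maximal bound $t$ with $t\le t'$. Sublemma~\ref{sub:derived} gives $t'\le t''$, so $t'\le t$ by maximality.
\end{proof}

Fix $t$ as in Sublemma~\ref{sub:fixed}. We define finite sets $\Sigma_X$ of threads recursively. At the root we take the set consisting of the empty play. For a child $Y$ of $X$, let $\Sigma_Y=\Sigma_X[Y]$ if $\Sigma_X\neq\emptyset$, and $\Sigma_Y=\emptyset$ otherwise. Let $U$ be the union of the nodes $X$ with $\Sigma_X=\emptyset$. If $\Sigma_X\ne\emptyset$ all along a branch, then K\"onig's Infinity Lemma gives an infinite play according to $\sigma$ along that branch, which is therefore not in $\Phi$. Hence $U$ is a cover.

Let $U_n$ be the union of the nodes $X$ of level at most $n$ with $\Sigma_X=\emptyset$. We show by downward induction that $U_n\cap X\le_X t(X,\Sigma_X)$ for all nodes $X$ of level at most $n$, including the root. If $\Sigma_X=\emptyset$, this holds by (B1). If $\Sigma_X\ne\emptyset$ and $X$ has level $n$, then $U_n\cap X=\emptyset$. In the remaining case, Lemma~\ref{lem:replace} applied to the children $Y$ of $X$ gives
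\[
U_n\cap X=\bigcup_Y(U_n\cap Y)\le_X\bigcup_Y t(Y,\Sigma_Y)=t'(X,\Sigma_X)\le_X t(X,\Sigma_X).
\]
At the root, (B3) and (\ref{eq:root}) now yield $e\notin\cl(P\cup U_n)$. As this holds for all $n$ and $M$ is finitary, $e\notin\cl(P\cup U)$.
\end{proof}

\subsection{Bases}

In this subsection, the words `independent' and `spans' refer to $\cl_\Phi$.

\begin{lem}\label{lem:bases}
The operator $\cl_\Phi$ is the closure operator of a matroid if and only if it satisfies the following.
\begin{itemize}
\item[$(*)$] If $P$ spans $e$, then some confined subset of $P$ spans $e$.
\end{itemize}
In that case all circuits of the matroid are confined.
\end{lem}

\begin{proof}
Suppose first that we have a matroid. We show that each circuit $C$ is confined, which implies $(*)$. Let $e\in C$ and let $U_0$ be a cover. Let $Y$ be the union of those nodes included in $U_0-e$ that are not children of such a node. Let $A=C\cap Y$ and $R=(C-e)\sm Y$, and take $U$ as in the second part of Lemma~\ref{lem:cover}. Then $e\in\cl(A\cup R'\cup U)$ for some finite $R'\se R$, so $A\cup R'$ spans $e$. As $C$ is a circuit, $R=R'$. Thus $C\sm U_0\se R+e$ is finite.

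Now assume $(*)$. By Lemma~\ref{lem:filter} we only have to prove (IM). We build a base by alternately extending an independent set and shrinking a spanning set, as is done for countable ground sets in \cite{BC:det}. Here each step has to deal with a whole set $E_n$. In the following sublemmas, $I$ is independent, $W$ is a superset of $I$, and $n\ge1$.

\begin{sublem}\label{sub:confined}
For every confined set $A$ there is an independent set $I'$ with $I\se I'\se I\cup A$ that spans $A$.
\end{sublem}

\begin{sublem}\label{sub:span}
There is an independent set $I'$ with $I\se I'\se W$ that spans $E_n\cap\cl_\Phi(W)$.
\end{sublem}

\begin{sublem}\label{sub:cospan}
There is a set $W'$ with $I\se W'\se W$ that spans $W$, and such that no $e\in I\cap E_n$ is spanned by $W'-e$.
\end{sublem}

\begin{proof}[Proof of Sublemma~\ref{sub:confined}]
Outside any given cover, the intersection of a nonempty chain of subsets of $A$ agrees with some member of the chain. So by Zorn's Lemma, whenever $A_0\se A$ and $R\cup A_0$ spans a set $T$, there is a minimal $A_1\se A_0$ such that $R\cup A_1$ spans $T$.

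Let $A'\se A$ be minimal such that $I'=I\cup A'$ spans $A$. Then no $a\in A'$ is spanned by $I\cup(A'-a)$. Suppose that some $x\in I$ is spanned by $(I-x)\cup A'$, and let $A''\se A'$ be minimal such that $(I-x)\cup A''$ spans $x$. As $I$ is independent, there is some $a\in A''$. By the exchange property $I\cup(A''-a)$ spans $a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Sublemma~\ref{sub:span}]
For $Y\in\Tcal_n$ and $A\se Y$, let $v_Y(A)$ be the minimum of $\sqcap((A\cup U)\cap Y,Y\ct)$ over all covers $U$. Choose a confined set $A_Y\se W\cap Y$ maximising $v_Y$. We claim that $Q=(W\cap E_n)\cup\bigcup_Y A_Y$ spans every $e\in E_n\cap\cl_\Phi(W)$.

Let $C\se W$ be a confined set spanning $e$, and let $U$ be a cover. For each $Y\in\Tcal_n$ let $A'_Y=A_Y\cup(C\cap Y)$, and pick a cover $U_Y\se U$ attaining $v_Y(A'_Y)$. Since $v_Y(A'_Y)\le v_Y(A_Y)$, the first part of Lemma~\ref{lem:height} gives
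\[
(A'_Y\cup U_Y)\cap Y\le_Y(A_Y\cup U_Y)\cap Y.
\]
The set $U'=\bigcup_Y(U_Y\cap Y)$ is a cover, so $e\in\cl(C\cup U')$. By Lemma~\ref{lem:replace}, $e\in\cl(Q\cup U')\se\cl(Q\cup U)$. This proves the claim.

Well-order the sets $A_Y$ and the singletons in $W\cap E_n$. Starting from $I$, apply Sublemma~\ref{sub:confined} to each of them in turn, taking unions at limit steps. By Lemma~\ref{lem:confined}, a confined set meets only finitely many of the well-ordered sets. So a confined subset of the union at a limit step is already present at an earlier step, and the union is independent by $(*)$. The final set $I'$ spans $Q$, as required.
\end{proof}

\begin{proof}[Proof of Sublemma~\ref{sub:cospan}]
Apply Lemma~\ref{lem:cover} to the nodes of level $n$ and $A=I\sm E_n$. We get a single cover $U$ with $e\notin\cl((I-e)\cup U)$ for all $e\in I\cap E_n$. Consider the sets $W'$ between $I\cup(W\cap U)$ and $W$ for which no $e\in I\cap E_n$ is spanned by $W'-e$. The set $I\cup(W\cap U)$ is one of them. They are closed under unions of nonempty chains, by $(*)$ and because confined sets have only finitely many elements outside $U$. Let $W'$ be a maximal one. For each $w\in W\sm W'$, some $e\in I\cap E_n$ is spanned by $W'-e+w$ but not by $W'-e$. So $W'$ spans $w$ by the exchange property.
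\end{proof}

To prove (IM), let $I_0$ be an independent subset of $Z$ and let $W_0=Z$. For $n\ge1$, obtain $I_n$ from Sublemma~\ref{sub:span} applied to $I_{n-1}\se W_{n-1}$, and then $W_n$ from Sublemma~\ref{sub:cospan} applied to $I_n\se W_{n-1}$. Every $W_n$ spans $Z$, so $I_n$ spans $Z\cap E_n$. Thus $B=\bigcup_n I_n$ spans $Z$. Each $e\in B$ lies in some $I_n\cap E_n$, and so is not spanned by $W_n-e\supseteq B-e$. Hence $B$ is a maximal independent subset of $Z$ including $I_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The branch of an infinite play depends continuously on the play. So if $\Phi$ is Borel, all the games are determined by Theorem~\ref{thm:martin}.

Assume that they are determined. By Lemma~\ref{lem:bases} it suffices to check $(*)$, so let $e\in\cl_\Phi(P)$. If $e\in\cl(P)$, then a finite subset of $P$ spans $e$. Otherwise $\Gamma(P,e)$ is defined, since $E-e$ is a cover including $P$. Colin has no winning strategy by Lemma~\ref{lem:colin}. So Sarah has one, and Lemma~\ref{lem:sarah} applies.

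For the converse, Colin wins $\Gamma(P,e)$ if $e\notin\cl_\Phi(P)$ by Lemma~\ref{lem:colin}, and otherwise Sarah wins by Lemmas~\ref{lem:bases} and~\ref{lem:sarah}.
\end{proof}

\section{Ends of matroids}\label{sec:ends}

A tangle of $M$ is \emph{undominated} if every finite set is skew to one of its members. In this section we prove the following analogue of Carmesin's theorem on displaying undominated ends \cite{C:td}. The use of envelopes for this purpose is taken from Pitz's proof of that theorem \cite{Pitz}.

\begin{thm}\label{thm:display}
Every connected finitary matroid has a tree of separations with the following properties.
\begin{enumerate}
\item For every separation $X$ of finite order, each branch has a node included in $X$ or in $X\ct$.
\item Every undominated tangle contains a node of each level.
\end{enumerate}
\end{thm}

Let $M$ be connected and fix a base $B$. The \emph{fundamental graph} $H$ has vertex set $E$, and joins each $x\notin B$ to the other elements of its fundamental circuit. So the vertices outside $B$ have finite degree. We identify components of subgraphs of $H$ with their vertex sets.

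\begin{lem}\label{lem:fundamental}
A separation $X$ has finite order if and only if some finite vertex set meets all edges of $H$ between $X$ and $X\ct$. Moreover, $H$ is connected.
\end{lem}

\begin{proof}
Let $S$ be such a finite set. Replacing each vertex of $S\sm B$ by its neighbours, we may assume that $S\se B$. In $M/S$, the sets $X$ and $X\ct$ are spanned by the skew sets $B\cap X$ and $B\sm X$. So $\lambda_M(X)\le|S|$ by (\ref{eq:order}). In particular a component of $H$ has order $0$, and so equals $E$ because $M$ is connected.

Conversely, let $X$ have finite order. Pick a finite $S_1\se B\cap X$ with $B\cap X\le_X S_1$. Then $X\ct\se\cl(S_1\cup(B\sm X))$, so $S_1$ meets all edges between $B\cap X$ and $X\ct$. The same argument for $X\ct$ deals with the edges between $B\sm X$ and $X$.
\end{proof}

Fix $e_0\in E$, and let $F_n$ be the union of $\{e_0\}$ and all circuits of size at most $n$ through $e_0$. As $M$ is connected, $\bigcup_n F_n=E$. These sets take the place of the balls around a vertex used in \cite{C:top}.

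\begin{lem}\label{lem:undominated}
Let $\tau$ be an undominated tangle.
\begin{enumerate}
\item For every finite $S\se E$, some component of $H-S$ is in $\tau$.
\item For every $n$, some member of $\tau$ avoids $F_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that 1 fails for $S$; then $S\neq\emptyset$. Let $X\in\tau$ be skew to $S$. The components of $H-S$ have finite order and $\tau$ contains none of them, so $X$ meets infinitely many of them. By Lemma~\ref{lem:fundamental}, $X$ includes all but finitely many of those it meets. Hence it includes a component $K$ that has no neighbour in $S\sm B$. As $H$ is connected, some $x\in K\sm B$ has a neighbour in $S$. The fundamental circuit of $x$ lies in $K\cup S$ and meets both $K$ and $S$. This is impossible, as $X$ is skew to $S$.

For 2, note that every $X\in\tau$ includes some $X'\in\tau$ skew to $X\ct$. Indeed, pick a finite $F\se X\ct$ with $X\ct\le_{X\ct}F$. By Lemma~\ref{lem:height}, any subset of $X$ skew to $F$ is skew to $X\ct$. So there are members $E-e_0=X_0\supseteq X_1\supseteq\dots\supseteq X_n$ of $\tau$ such that $X_{i+1}$ is skew to $X_i\ct$ for each $i<n$. A circuit through $e_0$ that meets $X_n$ must meet all the sets $X_i\sm X_{i+1}$, and so has more than $n$ elements. Thus $X_n$ avoids $F_n$.
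\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:display}]
Let $W_0=\emptyset$ and $W_n=(W_{n-1}\cup F_n)^*$ as in Lemma~\ref{lem:envelope}. Let $\Tcal_n$ be the set of components of $H-W_n$. They have finite order by Lemma~\ref{lem:fundamental}, so we get a tree of separations.

Let $X$ have finite order, and let $S$ be a finite set meeting all edges between $X$ and $X\ct$. Each branch has a node avoiding $S$. This node is connected in $H$, so it is included in $X$ or in $X\ct$. This proves 1.

We prove 2 by induction on the level $n$. Let $\tau$ be undominated. By the induction hypothesis and Lemma~\ref{lem:undominated}, some $X\in\tau$ avoids $W_{n-1}\cup F_n$. Take $S$ as before, and let $K\in\tau$ be a component of $H-S$. Then $K$ meets $X$, so $K\se X$, and $K\cap W_n$ is finite by Lemma~\ref{lem:envelope}. Let $K'\in\tau$ be a component of $H-(S\cup(K\cap W_n))$. Then $K'\se K\sm W_n$. So $K'$ is included in a node of level $n$, which therefore is in $\tau$.
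\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

With graphs in mind, we work in a slightly more general setting. Let $\Bcal$ be any Boolean algebra of separations of finite order of $M$ that contains the finite sets. A \emph{$\Bcal$-tangle} is an ultrafilter of $\Bcal$ containing no finite set. The basic open sets of $\Bcal$-tangles are the sets $\{\tau\mid X\in\tau\}$ with $X\in\Bcal$. Closures and $\Psi$-bounded sets are defined as in the Introduction. A $\Bcal$-tangle $\tau$ is \emph{sequential} if there is a sequence $(x_n)$ in $E$ such that each member of $\tau$ contains $x_n$ for all large $n$.

Fix an arbitrary set $\Psi$ of $\Bcal$-tangles. Let $\Ucal$ be the set of complements of $\Psi$-bounded sets. So $U\in\Ucal$ if and only if every $\tau\in\Psi$ has a member included in $U$. For finite $F\se E$ we put
\[
r_N(F)=\max_{U\in\Ucal}r(F|U).
\]
Given a finite set, all sufficiently small $U\in\Ucal$ attain this maximum for all its subsets at once. Hence $r_N$ is the rank function of a finitary matroid $N$ on $E$. We write $\cl_N$ for its closure operator.

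\begin{lem}\label{lem:quotient}
We have $N/U=M/U$ for every $U\in\Ucal$. Every finite set is skew in $N$ to some $U\in\Ucal$. Every member of $\Bcal$ has finite order in $N$.
\end{lem}

\begin{proof}
For finite $F$, we have $e\in\cl_N(F)$ if and only if $e\in\cl(F\cup U)$ for all sufficiently small, and hence for all, $U\in\Ucal$. So $\cl(F)\se\cl_N(F)\se\cl(F\cup U)$ for each $U\in\Ucal$. Taking the union over all finite $F\se P\cup U$ gives $\cl_N(P\cup U)=\cl(P\cup U)$, which is the first assertion.

If $U$ attains $r_N(F)$, then $r_N(F|U)=r(F|U)=r_N(F)$, which is the second. Finally, each finite restriction of $N$ is a restriction of some $M/U$, so $\lambda_N\le\lambda_M$ by (\ref{eq:order}).
\end{proof}

We apply Theorem~\ref{thm:display} to every component of $N$ and take the union of the resulting trees, level by level. This is a tree $\Tcal$ of separations of $N$. For a branch $\beta$, let $\iota(\beta)$ be the set of those $X\in\Bcal$ that include a node of $\beta$. By Lemma~\ref{lem:quotient} and Theorem~\ref{thm:display}, $\iota(\beta)$ is an ultrafilter of $\Bcal$. The nodes of $\beta$ are nonempty and have empty intersection, so they are infinite and $\iota(\beta)$ is a $\Bcal$-tangle. Picking an element from each node shows that it is sequential. Clearly $\iota$ is continuous. Let $\Phi=\iota^{-1}(\Psi)$.

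From now on, covers, confined sets, the operator $\cl_\Phi$ and the games $\Gamma(P,e)$ are those of $N$, $\Tcal$ and $\Phi$. The operator $\cl_\Ucal$ is the same for $M$ and $N$ by Lemma~\ref{lem:quotient}.

\begin{lem}\label{lem:bridge}
Every $U\in\Ucal$ is a cover, and $\cl_\Ucal=\cl_\Phi$. Every $\Bcal$-tangle in the closure of a confined set is in $\Psi$.
\end{lem}

\begin{proof}
If $U\in\Ucal$ and $\beta\in\Phi$, then $U$ includes a member of $\iota(\beta)$, and hence a node of $\beta$. So $U$ is a cover, and $\cl_\Phi(P)\se\cl_\Ucal(P)$ for all $P$.

We shall use the following observation twice. If a $\Bcal$-tangle $\tau$ is in the closure of a set $D$, then $\tau+D$ extends to an ultrafilter $\mathfrak u$ on $E$, which contains no finite set. If $\mathfrak u$ contains a node of each level, then these nodes form a branch $\beta$ and all meet $D$. Moreover $\iota(\beta)\se\mathfrak u\cap\Bcal=\tau$, so $\iota(\beta)=\tau$.

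Let $e\notin\cl_\Phi(P)$, and pick a cover $U$ with $e\notin\cl_N(P\cup U)$. Let $K$ be the component of $N$ containing $e$, and let $D=K\sm U$. Then $e\notin\cl_N(P\cup D\ct)$. To prove that $e\notin\cl_\Ucal(P)$, it thus suffices to show that $D$ is $\Psi$-bounded. Suppose that some $\tau\in\Psi$ is in its closure, and take $\mathfrak u$ as above. The separations of finite order of $N|K$ that lie in $\mathfrak u$ form a tangle of $N|K$, which contains $X\cap K$ for every $X\in\tau$. As every set in $\Ucal$ includes a member of $\tau$, this tangle is undominated by Lemma~\ref{lem:quotient}. So $\mathfrak u$ contains a node of each level by Theorem~\ref{thm:display}. We obtain a branch in $\Phi$ all of whose nodes meet $D$, which is impossible as $U$ is a cover.

Finally, let $\tau$ be in the closure of a confined set $D$. By Lemma~\ref{lem:confined}, $\mathfrak u$ contains a node of each level and the resulting branch is in $\Phi$. So $\tau\in\Psi$.
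\end{proof}

\begin{thm}\label{thm:exact}
Let $\Psi$ be any set of $\Bcal$-tangles. The $\Psi$-bounded cocircuits of $M$ are the cocircuits of a matroid if and only if all the games $\Gamma(P,e)$ are determined. This holds whenever the sequential members of $\Psi$ form a Borel subset of the space of sequential $\Bcal$-tangles.

If the matroid exists, then it is tame, and its circuits are countable and have only $\Bcal$-tangles from $\Psi$ in their closure.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:filter} and~\ref{lem:bridge}, the matroid exists if and only if $\cl_\Phi$ is the closure operator of a matroid. By Lemmas~\ref{lem:quotient} and~\ref{lem:bridge}, every finite set is skew in $N$ to a cover. So the equivalence follows from Theorem~\ref{thm:tree}. Under the Borel hypothesis, $\Phi=\iota^{-1}(\Psi)$ is Borel and the games are determined.

If the matroid exists, its circuits are confined. They meet the $\Psi$-bounded sets finitely, since the complements of these are covers. They are countable by Lemma~\ref{lem:confined}, and the last assertion follows from Lemma~\ref{lem:bridge}.
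\end{proof}

It remains to relate sequential tangles to ends.

\begin{lem}\label{lem:partition}
Suppose that $E$ is partitioned in such a way that every union of classes is in $\Bcal$. Then every sequential $\Bcal$-tangle $\tau$ contains one of the classes.
\end{lem}

\begin{proof}
Let $(x_n)$ witness that $\tau$ is sequential. If the $x_n$ lay in infinitely many classes, then some union of classes and its complement would each contain infinitely many of them, and neither could be in $\tau$. So $\tau$ contains a finite union of classes, and hence a single class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Bcal$ consist of all separations of finite order. For finite $Z$, every union of components of $M/Z$ is in $\Bcal$ by (\ref{eq:order}). So every sequential tangle is an end by Lemma~\ref{lem:partition}, and Theorem~\ref{thm:exact} applies.
\end{proof}

\section{Consequences for graphs}\label{sec:graphs}

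Let $G=(V,E)$ be a graph and $\Psi$ a Borel set of its ends. For a finite set $S\se V$ and an end $\omega$, let $K(S,\omega)$ be the component of $G-S$ in which $\omega$ lives. For a component $K$ of $G-S$, let $s_K$ be the set of edges with an endvertex in $K$.

We recall the spaces of \cite[Section 3]{BC:det}. The space $|G|_\Psi$ consists of the $1$-complex of $G$ and the ends in $\Psi$. The basic neighbourhood $\hat K(S,\omega)$ of $\omega\in\Psi$ consists of the vertices of $K=K(S,\omega)$, the ends of $\Psi$ living in $K$, and the inner points of the edges in $s_K$. So an end $\omega$ is in the closure of an edge set if and only if that set meets every $s_{K(S,\omega)}$.

For $A\se V$ let $\delta(A)$ be the cut between $A$ and $V\sm A$. The sets $A$ for which $\delta(A)$ is $\Psi$-bounded form a Boolean algebra $\Acal$. For $A\in\Acal$, extend the indicator function of $A$ affinely to the edges. It extends further to a continuous function $h_A\colon|G|_\Psi\to[0,1]$ that is constant near each end. The space $\Gq$ is the quotient of $|G|_\Psi$ in which two points of $V\cup\Psi$ are identified if all the functions $h_A$ agree on them. It is Hausdorff: any two of its points are separated by some $h_A$ or by a continuous function supported in the interior of a single edge.

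First we obtain the matroid, and then we identify its circuits. Let $M$ be the finite-cycle matroid of $G$, whose cocircuits are the bonds. Let $\Bcal$ be the Boolean algebra of those edge sets $X$ for which only finitely many vertices are incident with both $X$ and $X\ct$. The number of these vertices is an upper bound for $\lambda_M(X)$. Each end $\omega$ defines a $\Bcal$-tangle $\tau_\omega$, consisting of the members of $\Bcal$ that include some $s_{K(S,\omega)}$. Distinct ends define distinct $\Bcal$-tangles, and $\omega$ is in the closure of an edge set if and only if $\tau_\omega$ is.

\begin{lem}\label{lem:graphmatroid}
The $\Psi$-bounded bonds are the cocircuits of a tame matroid $M_\Psi(G)$. Each of its circuits is countable, and has only $\Bcal$-tangles $\tau_\omega$ with $\omega\in\Psi$ in its closure.
\end{lem}

\begin{proof}
Let $\tau$ be a sequential $\Bcal$-tangle. For finite $S\se V$, partition $E$ into the nonempty sets $s_K$, where $K$ is a component of $G-S$, and singletons. By Lemma~\ref{lem:partition} there is a unique component $K(S)$ with $s_{K(S)}\in\tau$, and $K(S')\se K(S)$ whenever $S\se S'$. By a theorem of Diestel and K\"uhn \cite[Theorem 2.2]{DK}, for every such nested choice of components there is an end $\omega$ with $K(S)=K(S,\omega)$ for all $S$. So $\tau=\tau_\omega$.

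The map $\tau_\omega\mapsto\omega$ is continuous, since $\omega$ lives in $K$ if and only if $s_K\in\tau_\omega$. Hence $\{\tau_\omega\mid\omega\in\Psi\}$ satisfies the Borel hypothesis of Theorem~\ref{thm:exact}.
\end{proof}

\begin{lem}\label{lem:circle}
The closure in $\Gq$ of any circuit $C$ of $M_\Psi(G)$ is a topological cycle with edge set $C$.
\end{lem}

\begin{proof}
Let $Z$ be this closure. For $A\in\Acal$, the set $\delta(A)\cap C$ has no $\Bcal$-tangle in its closure and so is finite. It never has size one, because each edge of a cut lies in a bond included in that cut. We need two sublemmas.

\begin{sublem}\label{sub:compact}
$Z$ is compact.
\end{sublem}

\begin{sublem}\label{sub:constant}
If $A\in\Acal$ and $|\delta(A)\cap C|\le1$, then $h_A$ is constant on $Z$.
\end{sublem}

\begin{proof}[Proof of Sublemma~\ref{sub:compact}]
Let $Z'\se|G|_\Psi$ consist of the edges of $C$, their endvertices and the ends in the closure of $C$. Given an open cover of $Z'$, pick for each end $\omega\in Z'$ a neighbourhood $\hat K(S_\omega,\omega)$ inside a member of the cover. Finitely many of the sets $s_{K(S_\omega,\omega)}$ contain all but finitely many edges of $C$. Indeed, otherwise some free ultrafilter on $E$ would contain $C$ and all their complements, giving a $\Bcal$-tangle that contradicts Lemma~\ref{lem:graphmatroid}. What the corresponding neighbourhoods leave of $Z'$ lies in a finite union of closed edges and of sets $S_\omega$. So $Z'$ is compact. Its image in the Hausdorff space $\Gq$ is closed, and hence equals $Z$.
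\end{proof}

\begin{proof}[Proof of Sublemma~\ref{sub:constant}]
We have $\delta(A)\cap C=\emptyset$. If $h_A$ is not constant on $Z$, then $C$ has an edge $e$ with both endvertices in $A$ and an edge $f$ with none in $A$. Pick a cocircuit $\delta(A')$ meeting $C$ in $\{e,f\}$. Then $\delta(A\cap A')\cap C=\{e\}$, which is impossible.
\end{proof}

Fix an edge $e=xy$ of $C$. If $C=\{e\}$, then no $\Psi$-bounded cut contains $e$, so $x$ and $y$ are identified and we are done. Otherwise, let $Z_0$ be the compact space obtained from $Z$ by removing the inner points of $e$. It suffices to show that $Z_0$ is an arc from $x$ to $y$.

For each $f\in C-e$ pick $A_f\in\Acal$ with $\delta(A_f)\cap C=\{e,f\}$ and $y\in A_f$, and write $h_f$ for $h_{A_f}$. As $C$ is countable, there are positive weights $w_f$ with sum $1$. The function $h=\sum_f w_fh_f$ from $Z_0$ to $[0,1]$ is continuous, with $h(x)=0$ and $h(y)=1$. We show that it is bijective, and hence a homeomorphism.

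First, the functions $h_f$ separate the points of $Z_0$. An inner point of an edge $f$ is separated from all other points by $h_f$. Two points that are not inner points of edges are separated by some $h_A$. Let $A'$ be the symmetric difference of $A$ and the finitely many $A_f$ with $f\in\delta(A)\cap(C-e)$. Then $\delta(A')\cap C\se\{e\}$, so $h_{A'}$ is constant on $Z$. Hence one of these $h_f$ separates the two points.

Next, let $f,g\in C-e$ be distinct. As $f\notin\delta(A_g)$, one of the sets $A_f\sm A_g$ and $A_g\sm A_f$ contains no endvertex of $f$. This set contains neither $x$ nor $y$, so its cut meets $C$ at most in $g$. By Sublemma~\ref{sub:constant} its function vanishes on $Z$. Exchanging the names of $f$ and $g$ if necessary, we get $h_g\le h_f$ at all points of $Z$ other than inner points of edges. On each edge of $C-e$ at least one of $h_f$ and $h_g$ is constant, so every point $p\in Z_0$ has $h_g(p)=0$ or $h_f(p)=1$. In particular, there are no points $p,q\in Z_0$ with $h_f(p)<h_f(q)$ and $h_g(p)>h_g(q)$. Together with the previous paragraph, this shows that $h$ is injective.

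Finally, $h$ maps the interior of each $f\in C-e$ onto an interval of length $w_f$. These intervals are disjoint and have total length $1$. So the compact set $h(Z_0)$ is dense in $[0,1]$, and $h$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
By Lemmas~\ref{lem:graphmatroid} and~\ref{lem:circle}, it remains to show that the edge set of any topological cycle $Z$ in $\Gq$ is a circuit. The intersection of $Z$ with the interior of an edge is closed in that interior. It is also open there, since continuous injections between open intervals are open maps. So $Z$ includes every edge whose interior it meets. Let $o$ be the set of these edges. It is nonempty, as otherwise every $h_A$ would be constant on the connected set $Z$, which would then be a single point.

Suppose that $o\cap\delta(A)=\{f\}$ for some $A\in\Acal$, and let $p$ be the midpoint of $f$. On the connected set $Z-p$, the function $h_A$ takes the values $0$ and $1$ but not $1/2$, which is absurd. So $o$ meets no cocircuit exactly once, and therefore includes a circuit $C$. By Lemma~\ref{lem:circle}, the closure of $C$ is a topological cycle inside $Z$. Hence it equals $Z$, and $o=C$.
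\end{proof}

\begin{rem}
Theorem~\ref{thm:old} is the special case of Theorem~\ref{thm:graphs} in which all ends in $\Psi$ are undominated. Indeed, for such an end $\omega$ and a finite set $S$, there is a finite $S'\supseteq S$ such that no vertex of $S$ has a neighbour in $K(S',\omega)$. Hence the neighbourhoods of $\omega$ used here and in \cite{C:top} generate the same filter, and every cut covered by finitely many vertices is $\Psi$-bounded. These cuts separate any two points of $V\cup\Psi$, so $\Gq=|G|_\Psi$.
\end{rem}

\end{document}
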